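# A short proof of Srinivasan's theorem on differential subfields of liouvillian extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srinivasan proved that a differential field $K\neq k$ lying between $k$ and a liouvillian extension of $k$ contains a new solution of a linear differential equation over $k$. He gave sharper forms for iterated antiderivative extensions and for algebraically closed $k$. We derive all four parts of his theorem from one observation: if a series satisfies a first order linear equation whose coefficients are series over $k$, then its first coefficient outside $k$ satisfies a first order linear equation over $k$. The proof uses no differential Galois theory, no factorisation of differential operators and no earlier theorem on liouvillian extensions. It also removes the hypothesis on constants from the antiderivative case.

## 1. Introduction

All fields have characteristic zero. A differential field $E=k(t_1,\dots,t_n)$ is a *liouvillian extension* of the differential field $k$ if, with $k_i=k(t_1,\dots,t_i)$, each $t_i$ satisfies one of the conditions

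$$t_i'\in k_{i-1},\qquad t_i'/t_i\in k_{i-1},\qquad t_i\text{ is algebraic over }k_{i-1}.$$

It is an *iterated antiderivative extension* if $t_i'\in k_{i-1}$ for all $i$. New constants are allowed. We write $k\langle S\rangle$ for the differential field generated by $S$ over $k$, and $\overline F$ for an algebraic closure of $F$.

**Theorem.** *Let $E$ be a liouvillian extension of $k$, and let $K$ be a differential field with $k\subsetneq K\subseteq E$.*

**I.** *$K=k\langle u_1,\dots,u_l\rangle$, where each $u_i$ satisfies a nonzero homogeneous linear differential equation over $k\langle u_1,\dots,u_{i-1}\rangle$.*

**II.** *If $E$ is an iterated antiderivative extension of $k$, then so is $K$.*

**III.** *If $k$ is algebraically closed, then $u'=au+b$ for some $u\in K\setminus k$ and $a,b\in k$.*

**IV.** *If $k$ is algebraically closed and has the zero derivation, then some $z\in K\setminus k$ satisfies $z'=1$, or $z'=az$ with $a\in k$.*

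This is Theorem 2.2 of Srinivasan [1], except that there part II also assumes that $E$ and $k$ have the same constants. The condition $K\ne k$ is implicit there in III and IV, and I and II are trivial for $K=k$.

### Previous proofs

The only argument I know for the whole theorem is the original one. It runs as follows.

- Part I comes from a descent lemma for linearly disjoint fields. That lemma needs repair as stated (see Section 5).
- Part II uses I, a theorem from [2], the differential simplicity of the rings $k_{i-1}[t_i]$, and the factorisation of an operator of minimal order.
- Part III uses I and Singer's theorem on linear equations with liouvillian solutions [3, Theorem 2.4].
- Part IV uses III and the constants of an auxiliary exponential extension.

Part II had been proved earlier in [2], for an algebraically closed field of constants and no new constants, by triangularising groups of differential automorphisms. Later work treats subfields of liouvillian Picard–Vessiot extensions [4, Theorem 4.4] and of iterated strongly normal extensions [4, Theorem 1.1], [5, Theorem 1.3]. These results rest on differential Galois theory and make the same assumptions on constants.

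### What is new

We reverse the order of the argument. First order equations are carried directly down the tower, so no equation of higher order has to be factored. One induction, each step of which ends with the same coefficient comparison (Lemma 1), gives both II and III. Parts I and IV are short consequences of III. Constants play no role in the induction, which is why II holds without any hypothesis on them.

Two ideas are borrowed. Expanding in powers of a generator of the tower is the method of Liouville and Ritt; see Rosenlicht [6] for a valuation-theoretic version and Khovanskii [7] for a version with Puiseux series. Taking the first coefficient of a *minimal polynomial* that lies outside the base field is a step in [1]. The new point is that the same choice of coefficient, made in a *series*, also performs the whole descent. A descent through the algebraic closures of a tower appears in [4] as well, where it is carried out with automorphism groups.

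### Facts used

We use three textbook facts about fields.

**(F1)** A derivation extends uniquely to an algebraic extension $L$ of a differential field $F$. An embedding of $L$ in a differential field commutes with the derivations if its restriction to $F$ does.

**(F2)** A subextension of a finitely generated field extension is finitely generated. Hence every ascending chain of intermediate fields stabilises.

**(F3)** (Newton–Puiseux [8, Ch. IV, §2].) If $F$ is algebraically closed, then so is the field
$$\widehat F=\bigcup_{e\ge1}F((X^{-1/e})).$$

Part II does not need (F3).

## 2. Two lemmas on series

We use the notation $\widehat F$ for any field $F$. Its elements are the series $f=\sum_j f_jX^j$ whose exponents are bounded above and have a common denominator. It contains $F(X)$.

Let $k\subseteq K$ be differential fields and let $r,s\in k$. Extend the derivation of $K$ to $\widehat K$ termwise, with $X'=rX+s$:

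$$\Big(\sum_j f_jX^j\Big)'=\sum_j f_j'X^j+(rX+s)\sum_j jf_jX^{j-1}. \tag{1}$$

This is a derivation, it preserves $\widehat k$ and $K[X]$, and it never raises degrees. A prime on a series or polynomial always denotes this derivation.

**Lemma 1.** *Suppose that $f\in\widehat K\setminus\widehat k$ satisfies $f'=af+b$ with $a,b\in\widehat k$. Let $j$ be the largest exponent with $f_j\notin k$, and put $u=f_j$. Then $u'\in ku+k$. If $a=0$ and $r=0$, then $u'\in k$.*

*Proof.* The terms of $f$ above $X^j$ form an element of $\widehat k$, and subtracting it from $f$ only changes $b$ to another element of $\widehat k$. So we may assume that
$$f=uX^j+\text{lower terms},\qquad f'=(u'+jru)X^j+\text{lower terms}.$$
If $a$ had a leading term $a_mX^m$ with $m>0$, the coefficient of $X^{j+m}$ in $f'=af+b$ would give $0=a_mu+b_{j+m}$, forcing $u\in k$. So $a$ contains no positive power of $X$, and the coefficient of $X^j$ gives
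$$u'=(a_0-jr)\,u+b_j.\qquad\blacksquare$$

The second lemma is linear algebra. It ensures that a coefficient outside $k$ exists when we need one.

**Lemma 2.** *If $M$ is a field with $k\subseteq M\subseteq\widehat k$, then $KM\cap\widehat k=M$ inside $\widehat K$.*

*Proof.* Let $f\in KM\cap\widehat k$. Write $qf=p$, where $p$ and $q\neq0$ are finite $K$-linear combinations of elements of $M$. Choose a $k$-linear map $\pi\colon K\to k$ that is nonzero on some coefficient of $q$. Applied to each coefficient, it gives a map $\pi\colon\widehat K\to\widehat k$. This map is $\widehat k$-linear, because each coefficient of a product of series is a finite sum. Hence $\pi(p),\pi(q)\in M$ and $f=\pi(p)/\pi(q)\in M$. ∎

## 3. The induction

We work inside $\overline E$. If $F\subseteq\overline E$ is a differential field containing $k$, then $EF=F(t_1,\dots,t_n)$ is liouvillian over $F$. It is an iterated antiderivative extension of $F$ if $E$ is one of $k$. If $t_1\in F$, the first generator can be omitted.

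**Proposition.** *Let $E=k(t_1,\dots,t_n)$ be liouvillian over $k$, and let $K$ be a differential field with $k\subsetneq K\subseteq E$.*

*(a) If $k$ is algebraically closed, then some $u\in K\setminus k$ has $u'\in ku+k$.*

*(b) If $t_i'\in k_{i-1}$ for all $i$, then some $u\in K\setminus k$ has $u'\in k$.*

*Proof.* We use induction on $n$, for all $k$, $K$ and $E$ at once. The case $n=0$ is vacuous.

Put $t=t_1$. Then $t'=rt+s$ with $r,s\in k$, where $r=0$ in (b). (In (a), if $t$ is algebraic over $k$, then $t\in k$ and so $t'\in k$.) Use these $r,s$ in (1). The evaluation map $K[X]\to E$, $X\mapsto t$, then commutes with the derivations.

**Case 1: $t$ is transcendental over $K$.** Put $M=\overline{k(t)}$ in (a) and $M=k(t)$ in (b). We claim that $t\mapsto X$ extends to a differential $K$-embedding
$$KM\hookrightarrow\widehat K\quad\text{that sends } M \text{ into }\widehat k .$$
In (b) this is just the inclusion $K(X)\subseteq\widehat K$. In (a), $KM$ is algebraic over $K(t)$, so by (F3) the map extends to an embedding of $KM$ in the field of series over $\overline K$. It is differential by (F1). The image of $M$ is algebraic over $k(X)$, so it lies in $\widehat k$, which is algebraically closed by (F3). The image of $KM$ therefore lies in $\widehat K$, as claimed.

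Identify $KM$ with its image. Since $K\not\subseteq\widehat k$, we have $KM\neq M$. The induction hypothesis, applied to $M\subsetneq KM\subseteq EM$, gives $f\in KM\setminus M$ with
$$f'=af+b,\qquad a,b\in M,$$
and with $a=0$ in (b). By Lemma 2, $f\notin\widehat k$. Lemma 1 gives the required $u$.

**Case 2: $t$ is algebraic over $K$.** Let $P\in K[X]$ be its monic minimal polynomial, of degree $d$. The polynomial $P'-drP$ has degree less than $d$ and vanishes at $t$, so
$$P'=drP.$$
If $P\notin k[X]$, then Lemma 1, applied to $P$, gives the required $u$.

Suppose now that $P\in k[X]$. In (a) this means that $t\in k$, so we omit $t$ and apply the induction hypothesis.

In (b), the powers $1,t,\dots,t^{d-1}$ form a basis both of $k(t)$ over $k$ and of $K(t)$ over $K$. In particular $K(t)\ne k(t)$, and the induction hypothesis gives $v\in K(t)\setminus k(t)$ with $v'\in k(t)$. Write $v=f(t)$ and $v'=b(t)$, with $f\in K[X]\setminus k[X]$ and $b\in k[X]$ of degree less than $d$. Then $f'-b$ has degree less than $d$ and vanishes at $t$. So $f'=b$, and Lemma 1 applies again. ∎

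## 4. Proof of the Theorem

**Part III** is Proposition (a).

**Part II.** By Proposition (b), choose $v_1\in K\setminus k$ with $v_1'\in k$. If $k(v_1)\neq K$, repeat with the differential field $k(v_1)$ in place of $k$, and so on. By (F2), the process reaches $K$ after finitely many steps.

**Part IV.** Take $u'=au+b$ as in III; now $a$ and $b$ are constants. If $a\ne0$, then $z=u+b/a$ satisfies $z'=az$. If $a=0$ and $b\neq0$, then $z=u/b$ satisfies $z'=1$. If $a=b=0$, then $z=u$ satisfies $z'=0\cdot z$.

**Part I.** Call an element of $\overline E$ *holonomic* if it satisfies a nonzero homogeneous linear differential equation over $k$. Equivalently, it lies in a finite-dimensional $k$-subspace that is stable under the derivation. If $V$ and $W$ are such subspaces, so are $V+W$ and the span of $VW$. Hence the holonomic elements form a ring.

It suffices to find one holonomic $u\in K\setminus k$. We can then replace $k$ by $k\langle u\rangle$ and repeat, and the process stops by (F2).

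If $K\subseteq\overline k$, any $u\in K\setminus k$ will do, since $k(u)$ is finite-dimensional and stable.

Otherwise, apply III to $\overline k\subsetneq K\overline k\subseteq E\overline k$. This gives $v\in K\overline k\setminus\overline k$ with $v'=av+b$ and $a,b\in\overline k$. With $F=k(a,b)$, the $k$-space $F+Fv$ is finite-dimensional and stable, so $v$ is holonomic.

The element $v$ is algebraic over $K$, and by (F1) its conjugates over $K$ satisfy the same differential equations over $k$ as $v$ does. The coefficients of its minimal polynomial over $K$ are, up to sign, the elementary symmetric functions of these conjugates, so they are holonomic. They do not all lie in $k$, because $v\notin\overline k$. Any coefficient outside $k$ is the required $u$. ∎

## 5. A remark on the original descent lemma

This section is not needed for the proof. It explains why Lemmas 1 and 2 cannot simply be replaced by Lemma 2.1 of [1]. I refer to the arXiv text and have not compared the journal version.

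That lemma considers differential fields $K$ and $M$ that are linearly disjoint over $k$. It asserts that if some element of $KM\setminus M$ satisfies a first order linear equation over $M$, then some element of $K\setminus k$ satisfies a linear equation over $k$. Its proof treats a $k$-basis of $M$ as a $K$-basis of the field $KM$. In general such a basis spans only the ring $K\otimes_kM$.

The assertion fails in this generality. Let $\wp$ be a Weierstrass function, and give the meromorphic functions of $(x,y)\in\mathbb C^2$ the derivation $\partial_x+\partial_y$. The differential fields
$$K=\mathbb C(\wp(x),\wp'(x)),\qquad M=\mathbb C(\wp(y),\wp'(y))$$
are linearly disjoint over $k=\mathbb C$. By the addition theorem, $\wp(x-y)$ lies in $KM\setminus M$, and its derivative is $0$. But an element of $K$ that satisfies a linear differential equation over $\mathbb C$ is both entire and elliptic, so it lies in $\mathbb C$.

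A descent argument must therefore use the liouvillian hypothesis. In our proof it enters through the fact that the derivation (1) does not raise degrees.
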